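\documentclass[twoside,10pt]{llncs}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{ex}[dfn]{Example}

\newcommand{\cs}{\textup{cs}}
\newcommand{\mcs}{\textup{mcs}}
\newcommand{\cvs}{\textup{cvs}}
\newcommand{\mcvs}{\textup{mcvs}}
\newcommand{\pw}{\textup{pw}}
\newcommand{\tw}{\textup{tw}}
\newcommand{\peb}{\textup{peb}}
\newcommand{\In}{\textup{In}}
\newcommand{\Out}{\textup{Out}}
\newcommand{\Tube}{\textup{Tube}}
\newcommand{\Tree}{\textup{Tree}}

\title{Connected search games: PSPACE-completeness\\ and the price of monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Connected search games}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In connected graph searching, a team of searchers clears a graph while keeping the cleared part connected. This game is not monotone, and it has been a long-standing question whether determining the winner is in NP. We show that the problem is PSPACE-complete.

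We also determine how much recontamination helps. Monotone strategies can require twice as many searchers as unrestricted ones, which matches the known upper bound up to an additive constant. Any smaller factor can force strategies of exponential length. Approximating the connected search number within a factor smaller than $2$ is W[1]-hard, although the monotone variant is fixed-parameter tractable. This factor is optimal as well.

Finally, for connected search against a visible robber, we show that the cost of monotonicity is not bounded by any function of the number of searchers. There are $n$-vertex graphs on which $14$ searchers win, while $\Theta(\log n)$ are needed to win monotonically.
\end{abstract}


\section{Introduction}

Graph searching goes back to Parsons~\cite{Parsons}. A team of searchers has to capture a fast fugitive in a graph or, equivalently, to clear a system of contaminated tunnels. The numbers of searchers needed in the classical versions of the game correspond to path-width and to tree-width~\cite{KP,ST}. See~\cite{FT} for a survey.

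The central theorems of the area state that these games are \emph{monotone}: the searchers gain nothing by giving up territory they have already cleared~\cite{LaPaugh,BS,ST}. Monotone strategies have short descriptions, and this is why determining the winner is in NP. Adler~\cite{Adler} asked which search games are monotone, and showed in a general framework that a weak form of submodularity is sufficient. She also asked what remains true without submodularity. For hypertree-width and directed tree-width, for example, the monotone and the non-monotone game differ by no more than a constant factor~\cite{AGG,JRST}.

On undirected graphs, the best-known game that resists submodularity arguments is \emph{connected search}, introduced by Barri\`ere et al.~\cite{BFFS,Barriere}. Here the cleared part of the graph has to be connected at all times, and this property is not preserved under intersections. Yang, Dyer and Alspach~\cite{YDA} proved that the game is not monotone. Since then it has been open whether the connected search number $\cs(G)$ has short certificates, that is, whether deciding $\cs(G)\le q$ is in NP (see~\cite{Barriere,FT}).

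The monotone connected search number $\mcs(G)$ is better understood. Dereniowski~\cite{Dereniowski} proved $\mcs(G)\le 2\,\pw(G)+3$, which implies $\mcs(G)\le 2\,\cs(G)+3$. Kant\'e, Paul and Thilikos~\cite{KPT} showed that $\mcs$ is fixed-parameter tractable. This settled the monotone case of a question of Fomin on the parameterised complexity of connected search. For a visible robber, Fraigniaud and Nisse~\cite{FN} showed that connected search is not monotone either, and that monotone connected strategies can need $\Theta(\log n)$ times as many searchers as unrestricted ones, but not more.

In this paper we determine the complexity of connected search and the price of monotonicity. Let $\varepsilon>0$ be arbitrary.
\begin{enumerate}
\item Deciding $\cs(G)\le q$ is PSPACE-complete (Theorem~\ref{theo:pspace}). So it is not in NP, unless $\textup{NP}=\textup{PSPACE}$.
\item There are graphs with arbitrarily large $\cs(G)$ and $\mcs(G)\ge 2\,\cs(G)-12$ (Theorem~\ref{theo:price}). There are also $n$-vertex graphs on which every connected strategy with $(2-\varepsilon)\,\cs(G)$ searchers makes $2^{n^{\Omega(1)}}$ moves (Theorem~\ref{theo:long}).
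\item Distinguishing $\cs(G)\le q$ from $\cs(G)>(2-\varepsilon)q$ is W[1]-hard with parameter $q$ (Theorem~\ref{theo:w1}). With $2q+3$ in place of $(2-\varepsilon)q$, the problem is fixed-parameter tractable.
\item For a visible robber, the largest ratio between the monotone and the non-monotone connected search number is $\Theta(\log n)$. This order is attained on graphs where $14$ searchers win (Theorem~\ref{theo:visible}).
\end{enumerate}

All results come from one construction, which makes an undirected graph behave like a directed one. Take a long tube of thickness $k$, attach both of its ends to a vertex $u$, and attach its middle to a vertex $v$. Searchers coming from $u$ sweep the tube with one front of size $k$. Searchers coming from $v$ have to start in the middle, because of connectivity, and they need two fronts. So for fewer than $2k$ searchers the tube is an arc from $u$ to $v$. Once it is cleared, however, it connects $u$ and $v$ in both directions. This leads to a simple one-player game on digraphs, the \emph{tether game}, and we show that the tether game simulates pebbling. Kirousis and Papadimitriou~\cite{KP} related searching to pebblings in which every vertex is pebbled once. In our simulation, recontamination plays the role of pebbling a vertex again.

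Sect.~\ref{sec:games} defines the games. Sect.~\ref{sec:valves} simulates the tether game by connected search, and Sect.~\ref{sec:pebbles} extends the simulation to pebbling. The four results are derived in Sect.~\ref{sec:applications}, and Sect.~\ref{sec:conclusion} lists open problems. The proofs of two lemmas are in the appendix.


\section{Searchers and Tethers}\label{sec:games}

We write $[n]$ for $\{1,\ldots,n\}$. Graphs are finite and simple, and the graphs to be searched are connected. Digraphs may have parallel arcs, but no loops. A set of vertices is \emph{connected} if it induces a connected subgraph. For digraphs, both connectivity and the path-width $\pw$ refer to the underlying undirected graph. The \emph{boundary} $\partial K$ of a vertex set $K$ consists of the vertices of $K$ that have a neighbour outside $K$.

\paragraph{Connected search}
Initially all edges of a graph $G$ are \emph{contaminated}. A \emph{move} places a searcher on a vertex, removes a searcher, or slides a searcher along an edge. Sliding from $u$ to $v$ \emph{clears} the edge $uv$, provided that another searcher stays on $u$ or all other edges at $u$ are clear. A clear edge is \emph{recontaminated} as soon as a path without searchers joins one of its ends to an end of a contaminated edge. In particular, a vertex incident with both a clear and a contaminated edge always carries a searcher.

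A \emph{strategy} is a sequence of moves after which all edges are clear. It is \emph{connected} if after every move the clear edges, if there are any, form a connected subgraph. It is \emph{monotone} if no edge is ever recontaminated. The least number of searchers in a connected strategy is $\cs(G)$, and the least number in a monotone connected strategy is $\mcs(G)$.

\begin{fact}[Dereniowski \cite{Dereniowski}]\label{fact:two}
Every connected graph $G$ satisfies $\pw(G)\le\cs(G)\le\mcs(G)\le 2\,\pw(G)+3$.
\end{fact}

\paragraph{The tether game}
An \emph{arena} is a digraph $D$ with two distinct special vertices, the \emph{root} $r$ and the \emph{target} $z$. A \emph{position} is a connected set $X\subseteq V(D)$ with $r\in X$. There are two kinds of moves.
\begin{description}
\item[Advance:] add to $X$ the head of an arc whose tail is in $X$.
\item[Retreat:] replace $X$ by a position that is a proper subset of $X$.
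\end{description}
A \emph{play} is a sequence of moves that starts in $\{r\}$ and ends as soon as the position contains $z$. Its \emph{width} is the largest size of its positions. Let $\tau(D)$ be the least width of a play, with $\tau(D)=\infty$ if there is no play. Thus directions matter for acquiring a vertex, but not for keeping it tied to the root.

\begin{ex}\label{ex:path}
Let $D_\ell$ be the arena with vertices $r=v_0,v_1,\ldots,v_\ell=z$ and arcs $(v_i,v_{i+1})$, $(v_{i+1},v_i)$ and $(v_{i+1},r)$ for $0\le i<\ell$. Then $\pw(D_\ell)\le 2$. Passing from $\{r,v_i\}$ via $\{r,v_i,v_{i+1}\}$ to $\{r,v_{i+1}\}$ shows that $\tau(D_\ell)\le 3$. A play without retreats has width $\ell+1$.
\end{ex}


\section{Valves and Sieges}\label{sec:valves}

We now turn arenas into undirected graphs, by replacing each arc with a gadget.

\begin{dfn}
A \emph{$(\varphi,\beta)$-valve} is a connected graph $W$ with two nonempty sets $\In,\Out\subseteq V(W)$, such that every set $K\subseteq V(W)$ containing a path from $\In$ to $\Out$ satisfies
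\begin{description}
\item[(V1)] $|\partial K\cup(K\cap\Out)|\ge\varphi$, and
\item[(V2)] $|\partial K\cup(K\cap\In)|\ge\beta$.
\end{description}
\end{dfn}

We use two valves. For $k\ge 1$ let $N:=2k+1$. The graph $\Tube_k$ consists of disjoint $k$-cliques $Q_{-N},\ldots,Q_N$, with a perfect matching between any two consecutive cliques. The matchings form $k$ disjoint paths, the \emph{rails}. We let $\In:=Q_{-N}\cup Q_N$ and $\Out:=Q_0$. For $h\ge1$, the graph $\Tree_h$ is the complete binary tree with $2^h$ leaves. Here $\In$ is the set of leaves, and $\Out$ consists of the top vertex.

\begin{prop}\label{prop:valves}
$\Tube_k$ is a $(k,2k)$-valve, and $\Tree_h$ is a $(1,h+1)$-valve.
\end{prop}

\proof
Every path from $K$ to $\In$ contains a vertex of $\partial K\cup(K\cap\In)$, and likewise for $\Out$. So it suffices to find enough disjoint paths.

In $\Tube_k$ we may assume by symmetry that $K$ meets each of $Q_0,\ldots,Q_N$. If each of $Q_1,\ldots,Q_{2k}$ meets $\partial K$, we are done. Otherwise some $Q_i$ with $i\in[2k]$ avoids $\partial K$, and then $Q_{i-1}\cup Q_i\cup Q_{i+1}\subseteq K$. The segments of the rails from $Q_{i-1}$ to $Q_0$ give (V1). The segments from $Q_{i-1}$ to $Q_{-N}$, together with those from $Q_{i+1}$ to $Q_N$, give (V2).

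In $\Tree_h$, the set $K$ contains a path $y_0,\ldots,y_h$ from a leaf to the top, so (V1) holds. For every $i\in[h]$ take a path from $y_i$ down to a leaf that avoids $y_{i-1}$. These $h$ paths and the one-vertex path $y_0$ give (V2).
\qed

\medskip
Let $D$ be an arena and let $W$ be a valve. For every vertex $v\ne z$, including $r$, add a new arc $(z,v)$, the \emph{lock} of $v$. Then replace every arc $e=(u,v)$, old or new, by a copy $W_e$ of $W$. Join $u$ to all vertices of $\In$ in $W_e$, and join $v$ to all vertices of $\Out$ in $W_e$. We call the resulting graph $G_0$. The graph $G(D,W)$ consists of two copies of $G_0$ whose roots are identified.

Our lower bounds use the following variant of the crusades of Bienstock and Seymour~\cite{BS}.

\begin{dfn}
A \emph{siege} of length $T$ is a sequence $K_0,\ldots,K_T$ of connected vertex sets of $G_0$, all containing $r$, such that
\begin{description}
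\item[(S1)] $K_0=\{r\}$ and $z\in K_T$, and
\item[(S2)] for every $t<T$ there is a vertex $x_t$, in $K_t$ or adjacent to $K_t$, such that every path from $K_{t+1}$ to $z$ meets $K_t\cup\{x_t\}$.
\end{description}
Its \emph{width} is $\max_t|\partial K_t|$. It is \emph{increasing} if $K_0\subseteq\cdots\subseteq K_T$.
\end{dfn}

\begin{lem}\label{lem:siege}
Let $W$ be a $(\varphi,\beta)$-valve and let $q<\beta$. If $G_0$ has a siege of length $T$ and width at most $q$, then $D$ has a play of width at most $q-\varphi+1$ with at most $T$ retreats. If the siege is increasing, then the play has no retreats.
\end{lem}

\proof
Applying (S2) to the one-vertex path $z$ shows that $z\in K_{t+1}\setminus K_t$ implies $x_t=z$. We cut the siege at the first $t$ with $x_t=z$, and end it with $K_t\cup\{z\}$. So we may assume that $z\notin K_t$ for $t<T$, that $x_t=z$ exactly for $t=T-1$, and that $K_T=K_{T-1}\cup\{z\}$.

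Let $X_t:=K_t\cap V(D)$. For $t<T$ the set $X_t$ is a position of $D$, because $K_t$ is connected and avoids $z$. Suppose that $v\in X_{t+1}\setminus X_t$.

We first show that $v=x_t$. This is clear for $t=T-1$, so let $t<T-1$. The valve on the lock of $v$ is attached only to $z$ and $v$, and neither is in $K_t$. As $K_t$ is connected and contains $r$, no vertex of this valve is in $K_t$ or adjacent to $K_t$. Apply (S2) to a path from $v$ through this valve to $z$. Since $x_t\neq z$, we obtain $x_t=v$.

Hence $v$ has a neighbour in $K_t$. It lies in $W_e$ for some arc $e$ incident with $v$. A path in $K_t$ from this neighbour to $r$ has to leave $W_e$ through the other end $u$ of $e$. Thus $u\in X_t$, and $K_t$ contains a path from $\In$ to $\Out$ in $W_e$. All neighbours of $v$ in $K_t$ belong to $\partial K_t$. If $v$ were the tail of $e$, then (V2) would give $|\partial K_t|\ge\beta$. So $e=(u,v)$, and $e$ is not a lock because $u\ne z$. By (V1), the valve $W_e$ contains at least $\varphi$ vertices of $\partial K_t$.

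For each $y\in X_t$, a path from $y$ to $z$ through the valve on the lock of $y$ contains a vertex of $\partial K_t$. These vertices are distinct and lie outside $W_e$. Therefore $|X_t|+\varphi\le q$.

We have shown that $X_{t+1}$ arises from $X_t$ by at most one advance followed by at most one retreat, and that every advance leads to a position of size at most $q-\varphi+1$. If the siege is increasing, no retreat occurs.
\qed

\begin{theo}\label{theo:simulation}
Let $D$ be an arena, let $k\ge1$ and let $G:=G(D,\Tube_k)$.
\begin{enumerate}
\item $\cs(G)\le k+1+\max\{\tau(D),\pw(D)+3\}$.
\item If $G$ has a connected strategy with fewer than $2k$ searchers and $T$ moves, then $D$ has a play of width at most $k$ with at most $T$ retreats. If the strategy is monotone, then the play has no retreats.
\end{enumerate}
\end{theo}

\proof
1: The \emph{pipe} of an arc $e=(u,v)$ is the set of edges with at least one end in $W_e$. Suppose that $u$ and $v$ are occupied, and that $u$ is incident with a clear edge or no edge is clear. Then $k+1$ further searchers can \emph{sweep} a contaminated pipe as follows. Place $k$ of them on $Q_{-N}$. The spare searcher clears the edges from $u$ to $Q_{-N}$, and then the edges inside $Q_{-N}$. Now repeatedly slide the $k$ searchers along the rails to the next clique, and let the spare searcher clear the edges inside this clique and those joining it to $u$ or $v$. After $Q_N$, remove the $k+1$ searchers. During the sweep the clear edges stay connected and nothing is recontaminated.

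We keep a searcher on $r$ throughout, and clear the two copies of $G_0$ one after the other. Each copy is cleared in two phases.

The first phase follows a play of width $\tau(D)$. In position $X$, the occupied vertices are those of $X$, and the clear edges of the current copy are the pipes of the arcs with both ends in $X$. The clear edges are connected because $X$ is. To advance along an arc $(u,v)$ with $v\ne z$, occupy $v$, sweep this arc, and then sweep all other arcs between $v$ and $X$. A retreat can be split into deletions of single vertices, each leading to a position. To delete $v$, remove its searcher. The pipe of the lock of $v$ is contaminated, so all clear pipes at $v$ are recontaminated. Their other ends are occupied, so nothing else is.

For the last advance, along an arc $(u,z)$, occupy $z$, sweep this arc, and then sweep the lock of $r$. Now retreat to $\{r\}$ as above, leaving the searcher on $z$ in place. The pipe of the lock of $r$ keeps $z$ connected to $r$.

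In the second phase $r$ and $z$ stay occupied. Sweep the remaining arcs between them, and go through the bags of an optimal path decomposition of $D-\{r,z\}$. When a vertex $v$ appears, occupy it, sweep its lock, and then sweep all remaining arcs between $v$ and occupied vertices. After the last bag containing $v$, all pipes at $v$ are clear, and we remove its searcher. At most $\pw(D)+3$ vertices of $D$ are occupied at any time in this phase.

2: Let $V_t$ be the set of vertices incident with a clear edge after $t$ moves, and let $t_0$ be the last time with $r\notin V_{t_0}$. The set $V_{t_0}$ is connected or empty, so it is disjoint from one of the two copies of $G_0$. We fix this copy, and for $t\ge t_0$ we let $K_t:=\{r\}\cup(V_t\cap V(G_0))$.

These sets are connected, because $r$ separates the two copies. The first is $\{r\}$ and the last is $V(G_0)$. For $t>t_0$ all vertices of $\partial K_t$ are occupied. A move clears at most one edge. If both its ends were in $K_{t+1}\setminus K_t$, this edge would form a component of the clear subgraph that avoids $r$, which is impossible. Hence $K_{t+1}\setminus K_t$ contains at most one vertex, and this vertex is adjacent to $K_t$.

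So we have a siege of length at most $T$ and width at most $2k-1$. It is increasing if the strategy is monotone. Now apply Proposition~\ref{prop:valves} and Lemma~\ref{lem:siege}.
\qed


\section{From Pebbles to Searchers}\label{sec:pebbles}

A \emph{rule system} $H$ consists of a finite set $A$ of \emph{atoms}, one of which is the \emph{goal}, and a set of \emph{rules} $B\to c$. The \emph{body} $B$ is a set of at most two atoms, and the \emph{head} $c$ is an atom. A \emph{pebbling} starts without pebbles and ends with a pebble on the goal. Each step either removes a pebble, or places a pebble on the head of a rule whose body is entirely pebbled. Let $\peb(H)$ be the least number of pebbles that suffices for a pebbling, or $\infty$ if there is none. Let $\pw(H)$ be the path-width of the graph on $A$ in which two atoms are adjacent if they occur in a common rule.

The standard pebble game on an acyclic digraph of in-degree at most two is the special case where each vertex is the head of one rule, whose body is its set of predecessors.

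An advance in the tether game depends on a single arc, whereas a rule may depend on two atoms. We let one atom provide the access to a long path, and we let the other atom tie this path to the root.

Let $\ell:=|A|$. The arena $D(H)$ contains the atoms, a root $r$, and an arc from every atom to $r$. Its target is the goal. For every rule $B\to c$ we choose $a,b\in A\cup\{r\}$, not necessarily distinct, with $B=\{a,b\}\setminus\{r\}$. We add new vertices $p_1,\ldots,p_\ell,p'_1,\ldots,p'_\ell$, the directed path $a,p_1,\ldots,p_\ell,c$, and the arcs $(p_j,p'_j)$ and $(b,p'_j)$ for all $j\in[\ell]$.

\begin{lem}\label{lem:pebbles}
Let $H$ be a rule system and let $L\le|A|$.
\begin{enumerate}
\item $\tau(D(H))\le\peb(H)+4$ and $\pw(D(H))\le\pw(H)+4$.
\item If $D(H)$ has a play of width at most $L$ with at most $T$ retreats, then $H$ has a pebbling with fewer than $L$ pebbles and at most $T|A|$ placements.
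\end{enumerate}
\end{lem}

\proof
1: We represent a set $P$ of pebbled atoms by the position $P\cup\{r\}$. Removing a pebble is a retreat. To apply a rule, add $p_1$ and $p'_1$. For $j=1,\ldots,\ell-1$, add $p_{j+1}$ and $p'_{j+1}$, and then drop $p_j$ and $p'_j$. This is allowed, because $p_{j+1}$ is tied to $b$ via $p'_{j+1}$. Finally add $c$, and drop $p_\ell$ and $p'_\ell$. All these positions have size at most $|P|+5$, and in an optimal pebbling $|P|<\peb(H)$ before a placement.

For the path-width, add $r$ to all bags of an optimal path decomposition for $H$. For every rule, some bag contains $a$, $b$ and $c$. After this bag insert $\ell$ copies of it, and extend the $j$th copy by $p_j$, $p'_j$ and, if $j<\ell$, by $p_{j+1}$.

2: Call a rule \emph{loose} in a position $X$ if, for some $j$, the set $X$ contains $p_j$ but not all of $a,p_1,\ldots,p_j$. Let $P(X)$ consist of the atoms in $X$ and the heads of the rules that are loose in $X$. Then $P(\{r\})=\emptyset$, and at the end of the play $P(X)$ contains the goal. We show that a pebbling can follow the sets $P(X)$.

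An advance makes no rule loose, since the only in-neighbour of $p_j$ is its predecessor on the path. If an advance adds an atom $c$ to $X$, then $X$ contains the vertex $p_\ell$ of a rule with head $c$. As $r\in X$ and $|X|\le\ell$, this rule is loose in $X$. So an advance adds nothing to $P(X)$.

Now consider a retreat from $X$ to $X'$, and a rule that is loose in $X'$ but not in $X$. Let $p_j$ witness that it is loose in $X'$. Since $p_j\in X$, we have $a\in X$. Follow a path in $X'$ from $p_j$ to $r$ until it first leaves the new vertices of this rule. It cannot leave through the arc $(a,p_1)$, for then it would contain all of $a,p_1,\ldots,p_j$. So it reaches $b$ or $c$. Hence $c\in X$, or the body of the rule is contained in $X$.

We can therefore pebble the missing heads of all such rules, and afterwards remove the pebbles outside $P(X')$. This takes at most $|A|$ placements. Every atom pebbled in the process is in $X$, or is the head of a rule that has one of its new vertices in $X$. So at most $|X|-1<L$ pebbles are used.
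\qed

\medskip
Theorem~\ref{theo:simulation} reflects $\tau(D)$ only if $\tau(D)$ dominates $\pw(D)$. We arrange this by subdividing. Let $D^w$ be obtained from $D$ by replacing every arc with a directed path of $w$ arcs. The next lemma is proved in the appendix.

\begin{lem}\label{lem:subdivide}
Let $D$ be an arena and let $w,L\ge1$ be integers.
\begin{enumerate}
\item $\tau(D^w)\le w\,\tau(D)$ and $\pw(D^w)\le\pw(D)+2$.
\item If $D^w$ has a play of width at most $wL$ with at most $T$ retreats, then $D$ has a play of width at most $L$ with at most $T$ retreats.
\end{enumerate}
\end{lem}

\begin{theo}[Connected Search Simulates Pebbling]\label{theo:transfer}
Let $H$ be a rule system, let $L\in[|A|]$, let $w\ge\pw(H)+2$ be an integer, and let $k:=wL$. In time polynomial in $w$ and the size of $H$, we can construct a graph $G$ with the following properties.
\begin{enumerate}
\item $\cs(G)\le k+w(\peb(H)+5)$.
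\item If $G$ has a connected strategy with fewer than $2k$ searchers and $T$ moves, then $H$ has a pebbling with fewer than $L$ pebbles and at most $T|A|$ placements. In particular, $\peb(H)\ge L$ implies $\cs(G)\ge 2k$.
\end{enumerate}
\end{theo}

\proof
Let $D:=D(H)^w$ and $G:=G(D,\Tube_k)$. By Lemmas~\ref{lem:pebbles} and~\ref{lem:subdivide} we have $\tau(D)\le w(\peb(H)+4)$ and
\[\pw(D)+3\le\pw(H)+9\le5w\le w(\peb(H)+4).\]
So Statement~1 follows from Theorem~\ref{theo:simulation}. For Statement~2, apply the second parts of Theorem~\ref{theo:simulation}, Lemma~\ref{lem:subdivide} and Lemma~\ref{lem:pebbles}, in this order.
\qed


\section{Applications to Connected Search}\label{sec:applications}

\subsection{Determining the Winner}

Gilbert, Lengauer and Tarjan~\cite{GLT} proved that the standard pebble game is PSPACE-complete. We use the following strengthening.

\begin{fact}[Chan, Lauria, Nordstr\"om, Vinyals \cite{CLNV}]\label{fact:clnv}
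Let $K\ge1$ be a fixed integer. Given an integer $s$ and an acyclic digraph with a single sink and in-degree at most two, it is PSPACE-hard to distinguish whether the number of pebbles needed to pebble the sink in the standard pebble game is at most $s$ or at least $s+K$.
\end{fact}

\begin{theo}\label{theo:pspace}
Given a graph $G$ and an integer $q$, it is PSPACE-complete to decide whether $\cs(G)\le q$.
\end{theo}

\proof
Since $|V(G)|+1$ searchers always suffice, we may assume $q\le|V(G)|$. We guess a strategy move by move, storing only the searchers and the clear edges. By Savitch's theorem, the problem is in PSPACE.

For hardness, take an instance of Fact~\ref{fact:clnv} with $K=6$, viewed as a rule system $H$. Since $\peb(H)\le|A|$, we may assume $s+6\le|A|$. Apply Theorem~\ref{theo:transfer} with $L:=s+6$ and $w:=|A|+1$. If $\peb(H)\le s$, then $\cs(G)\le k+w(s+5)<2k$. If $\peb(H)\ge s+6$, then $\cs(G)\ge2k$.
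\qed

\subsection{The Price of Monotonicity}

By Fact~\ref{fact:two} we always have $\mcs(G)\le2\,\cs(G)+3$. This is tight up to the additive constant.

\begin{theo}\label{theo:price}
For every $k\ge1$ there is a graph $G$ with $\cs(G)\le k+6$ and $\mcs(G)\ge2k$.
\end{theo}

\proof
Apply Theorem~\ref{theo:simulation} to the arena $D_k$ of Example~\ref{ex:path}. The first part gives $\cs(G)\le k+6$. A monotone connected strategy with fewer than $2k$ searchers would give a play of width at most $k$ without retreats, and there is no such play.
\qed

\medskip
The factor $2$ persists if we allow recontamination and merely ask for a short strategy.

\begin{theo}\label{theo:long}
There is a $\delta>0$ such that for every $\varepsilon>0$ there are arbitrarily large graphs $G$ on which every connected strategy with at most $(2-\varepsilon)\,\cs(G)$ searchers makes at least $2^{|V(G)|^\delta}$ moves.
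\end{theo}

\proof
We use a rule system in the style of Carlson and Savage~\cite{CS}. Let $s$ be large and let $L:=s(s+6)$. The atoms are the triples $(i,a,j)\in[s]\times[L]\times[2L]$. Those with given $i$ and $a$ form a \emph{row of level} $i$. Every atom $(i,a,j)$ is the head of one rule. Its body contains $(i,a,j-1)$ if $j>1$. If $i>1$, it contains the atom $(i-1,a',2L)$ with $a'\equiv j\pmod L$. The goal is $(s,1,2L)$.

By induction, $i+1$ pebbles suffice to reach the last atom of a row of level $i$: walk along the row, keeping one pebble on it while the next atom needed from level $i-1$ is pebbled. So $\peb(H)\le s+1$.

\medskip\noindent
\emph{Claim.} Consider a pebbling with fewer than $L$ pebbles. If a row of level $i$ is empty at time $t$ and its last atom is pebbled at time $t'>t$, then at least $2^i$ placements occur in $(t,t']$.

\medskip\noindent
This is clear for $i=1$. For $i>1$, let $t''$ be the first time after $t$ at which the $L$th atom of the row is pebbled. The first $L$ atoms of the row receive pebbles in $(t,t'']$, and the last $L$ atoms receive pebbles in $(t'',t']$. At the start of either interval, one of the $L$ rows of level $i-1$ is empty, and its last atom is needed within that interval. By induction each interval contains $2^{i-1}$ placements, which proves the claim.

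\medskip
Apply Theorem~\ref{theo:transfer} with $w:=|A|+1$. The size of $G$ is bounded by a fixed polynomial in $s$, and $\cs(G)\le(1+1/s)k$. For large $s$ we thus have $(2-\varepsilon)\,\cs(G)<2k$. By the claim, a connected strategy with fewer than $2k$ searchers makes at least $2^s/|A|$ moves.
\qed

\subsection{Parameterised Complexity}

Path-width is fixed-parameter tractable~\cite{BK}. By Fact~\ref{fact:two}, we can therefore distinguish $\cs(G)\le q$ from $\cs(G)>2q+3$ in time $f(q)\cdot|V(G)|^{O(1)}$. For a matching lower bound we need rule systems that are hard although their path-width is small. They are provided by the following lemma, which is proved in the appendix.

\begin{lem}\label{lem:cover}
Given sets $S_1,\ldots,S_n\subseteq[m]$ and an integer $L\ge1$, we can construct, in time polynomial in $n(m+1)^L$, a rule system $H$ with at least $L$ atoms such that
\begin{enumerate}
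\item $\pw(H)\le4^LL+2$,
\item if $s$ of the sets cover $[m]$, then $\peb(H)\le s+2$, and
\item if $[m]$ cannot be covered by $L$ or fewer of the sets, then $\peb(H)>L$.
\end{enumerate}
\end{lem}

\begin{theo}\label{theo:w1}
For every fixed $\varepsilon\in(0,1]$, distinguishing $\cs(G)\le q$ from $\cs(G)>(2-\varepsilon)q$ is W[1]-hard with parameter $q$.
\end{theo}

\proof
We reduce from the problem of deciding whether a graph $F$ with at least one edge has a clique of size $\kappa\ge2$. Let $s:=\binom\kappa2$ and $L:=\lceil2(s+7)/\varepsilon\rceil$.

We first construct a set cover instance with a small universe, by the hashing argument of Guruswami and Ren~\cite{GR}. Name the vertices of $F$ by binary strings of length $b:=\lceil\log_2|V(F)|\rceil$. For $J\in[b]^{2L}$, let $\pi_J\colon V(F)\to\{0,1\}^{2L}$ be the projection to the coordinates listed in $J$. Every set of at most $2L$ vertices is mapped injectively by some $\pi_J$. The universe consists of the pairs $(J,\Gamma)$, where $\Gamma$ is a graph on $\{0,1\}^{2L}$ without a $\kappa$-clique. For every edge $uv$ of $F$ there is one set, and it contains $(J,\Gamma)$ unless $\pi_J(u)$ and $\pi_J(v)$ are adjacent in $\Gamma$.

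The $s$ edges of a $\kappa$-clique of $F$ cover every pair $(J,\Gamma)$, since otherwise $\pi_J$ would map this clique to a $\kappa$-clique of $\Gamma$. Conversely, suppose that $F$ has no $\kappa$-clique, and take at most $L$ edges. Choose $J$ such that $\pi_J$ is injective on their ends, and let the edges of $\Gamma$ be their images. Then $(J,\Gamma)$ belongs to the universe and is not covered.

The universe has size $m\le b^{2L}2^{16^L}$. Hence $(m+1)^L\le g(\kappa)\cdot|V(F)|$ for a computable function $g$. Apply Lemma~\ref{lem:cover}, and then Theorem~\ref{theo:transfer} with $w:=4^LL+4$. Let $q:=w(L+s+7)$, which depends only on $\kappa$. If $F$ has a $\kappa$-clique, then $\cs(G)\le q$. Otherwise $\cs(G)\ge2wL>(2-\varepsilon)q$.
\qed

\subsection{A Visible Robber}

We turn to the game studied in~\cite{FN}. A position consists of the set $S$ of occupied vertices and the component $R$ of $G-S$ that contains the robber. Initially $S=\emptyset$. A move places or removes one searcher. After a placement on a vertex $x\in R$, the robber chooses a component of $R-x$, and he is caught if there is none. After a removal, $R$ is replaced by the component that now contains it.

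A winning strategy is \emph{connected} if in all plays $V(G)\setminus R$ is always connected or empty. It is \emph{monotone} if $R$ never grows. Let $\cvs(G)$ and $\mcvs(G)$ be the least numbers of searchers in a connected and in a monotone connected winning strategy, respectively.

\begin{fact}[\cite{ST,FN}]\label{fact:visible}
Every connected graph $G$ with $n\ge2$ vertices satisfies $\tw(G)+1\le\cvs(G)\le\mcvs(G)=O(\tw(G)\log n)$.
\end{fact}

Let $G^{(2)}$ be obtained from $G$ by replacing every vertex with two adjacent \emph{twins}, and every edge with all four edges between the corresponding twins.

\begin{lem}\label{lem:visible}
Let $G=G(D,W)$. If $q$ searchers have a connected winning strategy against a visible robber on $G^{(2)}$, then $G_0$ has a siege of width at most $q$. If the strategy is monotone, then the siege is increasing.
\end{lem}

\proof
At any time, let $K$ be the set of vertices of $G$ that have a twin outside $R$. Then $K$ is connected or empty, and every vertex of $\partial K$ has an occupied twin. The set $K$ can grow only when a searcher is placed on a vertex of $R$, say on a twin of $x$.

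If $x\notin K$, then the other twin of $x$ keeps the rest of $R$ connected. So $K$ becomes $K\cup\{x\}$, and $x$ is adjacent to $K$ unless $K=\emptyset$.

If $x\in K$, then the twins of each component of $G-K$ stay in a common component, and the robber chooses as follows. While $r\notin K$, he stays with the twins of $r$. Hence $r$ enters $K$ only when $x=r$. Whenever this happens, the previous set $K$ is disjoint from one copy of $G_0$, and the robber selects that copy. At this moment $K\cap V(G_0)=\{r\}$. While $r\in K$, he stays with the twins of the target $z$ of the selected copy.

The robber is eventually caught, so there is a first time at which $K$ contains $r$ and the target of the currently selected copy. Consider the sets $K\cap V(G_0)$ from the last selection up to this time. In each step, either $K$ gains at most one vertex, which is adjacent to $K$, or the component of $G-K$ containing $z$ stays outside $K$. Both cases satisfy (S2), so these sets form a siege. If $R$ never grows, then $K$ never shrinks.
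\qed

\begin{theo}\label{theo:visible}
For every $h\ge2$ there is a graph $G'$ with $O(h2^h)$ vertices such that $\cvs(G')\le14$ and $\mcvs(G')>h$.
\end{theo}

\proof
Let $G:=G(D_h,\Tree_h)$, with $D_h$ as in Example~\ref{ex:path}, and let $G':=G^{(2)}$. By Lemma~\ref{lem:visible}, Proposition~\ref{prop:valves} and Lemma~\ref{lem:siege}, a monotone connected strategy with $h$ searchers would give a play on $D_h$ of width at most $h$ without retreats. Hence $\mcvs(G')>h$.

We describe the winning strategy in terms of $G$. To \emph{occupy} or \emph{release} a vertex means to place searchers on its two twins, or to remove them, one after the other. Occupying a vertex in or adjacent to the complement of $R$ keeps this complement connected. Releasing a vertex that has no neighbour in $R$ does not change $R$.

If the robber is ever confined to a valve, then $R$ induces a tree, and two more pairs of searchers catch him. Occupy a vertex of $R$ adjacent to the complement of $R$, then occupy its neighbour in the robber's new component, release the former vertex, and so on. From now on we assume that this case does not arise.

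Let $(u,v)$ be an arc such that $u$ is occupied and $v\in R$. Let $y_0,\ldots,y_h$ be a path from a leaf to the top of its valve, and let $y_{h+1}:=v$. To \emph{climb} the arc, occupy $y_0$, and for $j=0,\ldots,h$ occupy $y_{j+1}$ and release $y_j$. Since the robber is not confined to the valve, $y_j$ has no neighbour in $R$ when it is released.

We begin by occupying $r$, and the robber chooses a copy of $G_0$. Suppose that exactly $r$ and $v_i$ are occupied, where $0\le i<h$, and that $z\in R$. Then $R$ contains all unoccupied vertices of $D_h$, because of their locks. Climb $(v_i,v_{i+1})$. If $i+1<h$, we still have $z\in R$, and for $i\ge1$ it remains to release $v_i$.

To do so, consider the position in which only $r$ and $v_{i+1}$ are occupied and $z\in R$. There the complement of $R$ is connected, thanks to the valve of $(v_{i+1},r)$. Climbing $(v_{i+1},v_i)$ from that position, against a robber who stays with $z$, leads to our present position. We play these moves backwards. Each reversed move is a removal or a placement outside $R$, so the robber has no choice. The play passes through the same positions in reverse order, and in all of them the complement of $R$ is connected.

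In this way we reach a position in which $r$, $v_{h-1}$ and $z$ are occupied. We keep $r$ and $z$ occupied. For $i=h-2,\ldots,1$, the robber is in the component containing $v_1,\ldots,v_i$. We climb $(v_{i+1},v_i)$ and release $v_{i+1}$, which then has no neighbour in $R$. At the latest when $v_1$ is occupied, the robber is confined to a valve. Until then at most five vertices of $G$ are occupied at a time, so $2(5+2)=14$ searchers suffice.
\qed

\medskip
By Fact~\ref{fact:visible}, the ratio $\Omega(\log n)$ in Theorem~\ref{theo:visible} is as large as possible.

The same lemmas show that the logarithmic lower bound of~\cite{FN} holds without monotonicity. Let $D$ consist of $r$ and $z$ and no arcs. Then $G(D,\Tree_h)$ has tree-width $2$. (Series-parallel graphs also give the lower bound of~\cite{APT} for monotone search against a lazy robber.) Since $D$ has no play, the graph $G':=G(D,\Tree_h)^{(2)}$ satisfies $\tw(G')\le5$ and $\cvs(G')>h$.


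\section{Conclusion}\label{sec:conclusion}

Connected search with fewer than $2k$ searchers can pass a tube of thickness $k$ in one direction only, and this suffices to simulate pebbling. As a consequence, determining the winner is PSPACE-complete. The factor $2$ is a threshold in several respects. With $2\,\cs(G)+3$ searchers there is a monotone strategy, which is short and can be found in fixed-parameter time. With $(2-\varepsilon)\,\cs(G)$ searchers each of these properties fails, the last one unless $\textup{FPT}=\textup{W[1]}$. For a visible robber, no function of the number of searchers bounds the cost of monotonicity.

Some questions remain. Is $\cs(G)\le q$ decidable in polynomial time for every fixed $q$? Is it PSPACE-hard to approximate $\cs(G)$ within some factor greater than $1$? Does Theorem~\ref{theo:pspace} hold for planar graphs? Is the connected game against a visible robber EXPTIME-complete?


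\clearpage
\appendix
\section{Appendix}

\noindent\emph{Proof of Lemma~\ref{lem:subdivide}.}
1: We represent a position $X$ of $D$ by a spanning tree of $D[X]$, taken together with the subdivision vertices of its arcs. This is a position of $D^w$ of size $w(|X|-1)+1$. To exchange one arc of the tree for another, add the $w-1$ inner vertices of the new arc, starting at its tail, and then drop the inner vertices of the old arc. This needs width at most $w|X|$, and any two spanning trees are linked by such exchanges.

An advance in $D$ is simulated by $w$ advances along the subdivided arc. For a retreat from $X$ to $X'$, first pass to a spanning tree that contains a spanning tree of $D[X']$, and then retreat to the latter. Thus $\tau(D^w)\le w\,\tau(D)$.

For the path-width, take for every arc a bag that contains both its ends. After it, insert copies of this bag, each extended by at most two consecutive inner vertices of the arc.

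2: Intersect all positions of the play with $V(D)$. The resulting sets are positions of $D$. Suppose that a vertex $v\in V(D)$ is added to a position $X$ of $D^w$ along the subdivided arc $(u,v)$. Since $v\notin X$ and $X$ is connected, we have $u\in X$. So we obtain a play on $D$, and it has no additional retreats. A position of $D^w$ with $j$ vertices of $D$ contains at least $j-1$ entire subdivided arcs, and hence at least $w(j-1)+1$ vertices. Therefore $j\le L$.
\qed

\bigskip\noindent\emph{Proof of Lemma~\ref{lem:cover}.}
Every set $S_i$ receives a long track, and a pebble can move along a track only with the help of signals sent from the tracks. To keep the path-width small, few signals are available, and they are reused many times. The main task is to show that the pebbles nevertheless have to move in step.

An \emph{address} is a tuple $p=(x_L,\ldots,x_1,j)\in\{0,\ldots,m\}^L\times[L]$. Addresses are ordered lexicographically. We write $p_0$ for the first address and $p+1$ for the successor of $p$. The successor of the last address is a new symbol $\infty$. Define colours by $c(0):=*$ and $c(x):=x\bmod3$ for $x\in[m]$. The \emph{label} of $p$ is $\lambda(p):=(c(x_L),\ldots,c(x_1),j)$.

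The atoms of $H$ are the goal, the labels, which we also call \emph{signals}, and the pairs $(i,p)$ of an index $i\in[n]$ and an address $p$. The atom $(i,p)$ lies on \emph{track} $i$ and has label $\lambda(p)$. We read $(i,\infty)$ as the goal. For all $i\in[n]$ and all addresses $p=(x_L,\ldots,x_1,j)$, the rules are
\begin{align*}
\emptyset&\to(i,p_0),\\
\{(i,p)\}&\to\lambda(p)\qquad\text{if }x_j\in S_i\cup\{0\},\\
\{(i,p),\lambda(p)\}&\to(i,p+1).
\end{align*}

1: There are at most $4^LL$ signals. Deleting them and the goal leaves disjoint paths.

2: Keep one pebble on each of the $s$ tracks of the cover, all at the same address $p$. One of them allows us to pebble $\lambda(p)$. With one more pebble, move them to $p+1$ one after the other, and then remove the pebble from the signal.

3: Fix a pebbling. A \emph{thread} on track $i$ is a map $\theta$ from an interval of times to addresses or $\infty$ such that
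\begin{itemize}
\item $\theta$ starts at $p_0$, and in each step it stays or moves to the successor,
\item $(i,\theta(t))$ is pebbled at time $t$, and
\item $\lambda(\theta(t))$ is pebbled at time $t$ whenever $\theta(t+1)\ne\theta(t)$.
\end{itemize}
By induction on $t$, every track atom that is pebbled at time $t$ is the end of a thread ending at time $t$. The same holds for the goal.

For $0\le d\le L$, a \emph{$d$-block} $B$ consists of all addresses with given entries $x_L,\ldots,x_{d+1}$. Its label is the word $\alpha=c(x_L)\cdots c(x_{d+1})$. For $d\ge1$, \emph{part $x$} of $B$ is the $(d-1)$-block in $B$ given by $x_d=x$. An \emph{$\alpha$-atom} is a signal beginning with $\alpha$, or a track atom whose label begins with $\alpha$. A thread $\theta$ \emph{crosses $B$ during $I$} if $\theta$ gets beyond $B$ and $I=\theta^{-1}(B)$.

A thread ending in the goal crosses the unique $L$-block. So it suffices to prove the following.

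\medskip\noindent
\emph{Claim.} If a thread $\theta$ crosses a $d$-block $B$ with label $\alpha$ during $I$, then at some time in $I$ at least $d+1$ $\alpha$-atoms are pebbled.

\medskip\noindent
\emph{Proof of the Claim.}
We use induction on $d$. For $d=0$, the thread itself provides the atom. Let $d\ge1$, and suppose that at most $d$ $\alpha$-atoms are pebbled at every time in $I$. For a colour $\gamma$, call $t\in I$ a \emph{$\gamma$-time} if all $\alpha$-atoms pebbled at time $t$ are $\alpha\gamma$-atoms. The induction hypothesis yields:

\smallskip\noindent
$(1)$ If any thread crosses a $(d-1)$-block with label $\alpha\gamma$ during an interval $J\subseteq I$, then $J$ contains a $\gamma$-time.

\smallskip
Since $\theta$ crosses part $0$ of $B$, there is a $*$-time. Let $t_0$ be the last one. At time $t_0$, the thread $\theta$ is in part $0$ of $B$. Let $Y$ be the set of tracks that carry a pebbled $\alpha$-atom at time $t_0$. Since $|Y|\le d\le L$, there is an $x\in[m]$ with $x\notin S_i$ for all $i\in Y$.

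Choose an address $p$ in part $x$ of $B$ whose last entry is $j=d$. Let $t_2$ be the last time with $\theta(t_2)=p$. Then $t_2>t_0$, and $\lambda(p)$ is pebbled at time $t_2$. Let $t_1\le t_2$ be the time at which this pebble was placed. The signal $\lambda(p)$ is an $\alpha c(x)$-atom, so it is not pebbled at time $t_0$. Hence $t_0<t_1\le t_2$, and all these times are in $I$.

The signal was placed using an atom $(i,p')$ with $\lambda(p')=\lambda(p)$, which is pebbled at time $t_1$. Let $B'$ be the $d$-block containing $p'$, and let $p'$ be in part $x'$ of $B'$. Then $B'$ has label $\alpha$ and $c(x')=c(x)\ne*$. As the last entry of $p'$ is $d$, the rule gives $x'\in S_i$. Let $\theta'$ be a thread that ends in $(i,p')$ at time $t_1$. We obtain a contradiction by showing that $i\in Y$ and $x'=x$.

The thread $\theta'$ crosses part $0$ of $B'$ before time $t_1$. By $(1)$ and the choice of $t_0$, this crossing does not begin after $t_0$. Hence $\theta'(t_0)\in B'$, and so $i\in Y$. Since $t_0$ is a $*$-time, $\theta'(t_0)$ is in part $0$ of $B'$.

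For $t\in[t_0,t_1]$, let $\xi(t)$ and $\xi'(t)$ be the numbers of the parts of $B$ and $B'$ that contain $\theta(t)$ and $\theta'(t)$, respectively. Both functions start at $0$ and increase by $0$ or $1$ in each step.

\smallskip\noindent
$(2)$ We have $|\xi(t)-\xi'(t)|\le1$ for all $t\in[t_0,t_1]$.

\smallskip\noindent
Otherwise, consider the first time $t$ at which the two values are $a$ and $a+2$ for some $a$. The leading thread has crossed part $a+1$ of its block during an interval $J\subseteq(t_0,t)$. Throughout $J$ the other thread is in part $a$ of its block: it is not in an earlier part by the choice of $t$, and it is not in a later part because threads do not move backwards. As $c(a)\ne c(a+1)$, the interval $J$ contains no $c(a+1)$-time. This contradicts $(1)$ and proves $(2)$.

\smallskip
Finally, $\xi(t_1)\in\{x-1,x\}$. Indeed, if $\xi(t_1)<x-1$, then $\theta$ crosses part $x-1$ of $B$ between $t_1$ and $t_2$. During this time the $\alpha c(x)$-atom $\lambda(p)$ stays pebbled, again contradicting $(1)$. By $(2)$ we now have $x-2\le x'\le x+1$. Since $x'\equiv x\pmod3$, it follows that $x'=x$. Thus $x\in S_i$ with $i\in Y$, contradicting the choice of $x$.
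\qed

\end{document}
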